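\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[authoryear]{natbib}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{Int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Matrix measures on closed subsets of the unit circle, moment spaces, Verblunsky coefficients and the Szeg\H{o} mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the moment space of matrix measures on an arbitrary infinite closed subset of the unit circle. It is described by block Toeplitz matrices which contain only the given moments and are localized by explicit matrix weights of degree one. For sets without isolated points we find the exact size of the weights that is needed. For matrices of size at least two, finitely many polynomial inequalities suffice if and only if the set is the circle, an arc, or an arc together with a point. We then compute the range of each Verblunsky coefficient from the values of the preceding orthogonal polynomials at the end points of the gaps. The Szeg\H{o} mapping gives the moment space and the range of the canonical moments for every infinite compact subset of $[-1,1]$.
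\end{abstract}

\section{Introduction}

The moment theory of matrix measures on the unit circle is well understood as long as nothing is required of the support. One block Toeplitz matrix decides whether the truncated problem is solvable, the next moment ranges over a matrix ball [see \cite{FK}], and the orthogonal polynomials obey the Szeg\H{o} recursions [see \cite{DGK}, \cite{DPS}]. \cite{DW} showed that the position of a moment in its ball, the canonical moment, is the Verblunsky coefficient $H_m$. For symmetric measures they obtained $H_m=2U_m-I_p$, where $U_m$ is the canonical moment of the image measure on $[-1,1]$, and deduced the Geronimus relations.

Less is known if the support must lie in a given closed set $E$. For scalar measures and finitely many gaps the problem is classical, and it can be solved by localizing the moment matrix with finitely many scalar weights [see \cite{KN}, \cite{DM}, \cite{KMS}]. For matrix measures such criteria hold on an interval [\cite{DS}] and on an interval together with a point [\cite{SZ}], but \cite{Z} showed that they fail on two intervals. The closest recent work is that of \cite{JZ}. They represent operator polynomials which are nonnegative on a finite union of arcs or intervals by means of scalar weights, at the price of raising the degree by a constant depending on the set. They also show that this constant is unbounded and determine when it can be dropped. The resulting moment conditions involve moments beyond the given ones. Other criteria contain unknowns as well. One can split the moments among the arcs [see \cite{YX} for the scalar case] or, for general $E$, ask for a Schur function with prescribed behaviour on the gaps [\cite{Zag}].

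Here we extend the results of \cite{DW} to every infinite closed set, with no additional moments and no unknowns. In Section 2 the moment space and its interior are characterized by block Toeplitz matrices localized with matrix weights. We find the optimal size of these weights, and we prove that, apart from three types of sets, no finite system of polynomial inequalities describes the moment space. In Section 3 we compute the set which replaces the unit ball as the range of the Verblunsky coefficient. Section 4 transfers the results to compact subsets of $[-1,1]$. If there are no gaps, Theorems \ref{main}, \ref{range} and \ref{line} reduce to Corollary 2.2, the matrix ball of Sections 2--3, and Theorem 4.3 of \cite{DW}, respectively.

\section{The moment space of matrix measures on a closed set}

Let $E$ be an infinite closed subset of the unit circle $\D$. We write $(a,b)$ for the open arc running counterclockwise from $a$ to $b$. The components of $\D\setminus E$ are called gaps, and $g\in\{0,1,\dots,\infty\}$ is their number. A matrix measure takes values in the nonnegative definite complex $p\times p$ matrices. Its moments are $\Gamma_k=\int\zeta^kd\mu(\zeta)$, and
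$$
\M_{2m+1}(E)=\{(\Gamma_0,\dots,\Gamma_m)\mid \mu\text{ is a matrix measure on }E\}.
$$
We regard this as a subset of the real vector space of all $\Gamma=(\Gamma_0,\dots,\Gamma_m)$ with $\Gamma_0=\Gamma_0^*$, and put $\Gamma_{-k}=\Gamma_k^*$ and $T_m=(\Gamma_{j-i})_{i,j=0}^m$. Measures with real entries are covered too: if all $\Gamma_k$ are symmetric, $\mu$ can be replaced by $(\mu+\mu^T)/2$. In this section $m\ge1$, and $\nu(X)$ is the number of negative eigenvalues of a hermitian matrix $X$.

The weights are built from the function
$$
c(z,w)=i\,\frac{z+w}{z-w},\qquad c(e^{i\theta},e^{it})=\cot\frac{\theta-t}{2}.
$$
For $\zeta\in\D$ the map $w\mapsto c(\zeta,w)$ increases from $-\infty$ to $\infty$ as $w$ runs counterclockwise through $\D\setminus\{\zeta\}$. Hence $c(\zeta,b)-c(\zeta,a)$ is negative for $\zeta\in(a,b)$ and positive outside the closure of this arc. For unitary $r\times r$ matrices $A,B$ put $D=B-A$ and
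$$
C(z)=c(z,B)-c(z,A)=2iz\bigl[(z-B)^{-1}-(z-A)^{-1}\bigr].
$$
If $D$ is invertible, then $W=W_{A,B}=C^{-1}$ is a hermitian trigonometric polynomial of degree one,
\begin{equation}\label{W}
W(z)=\frac{(z-A)D^{-1}(z-B)}{2iz}=\frac{(z-B)D^{-1}(z-A)}{2iz}=\sum_{l=-1}^1W_lz^l .
\end{equation}

\begin{lemma}\label{inertia}
Let $(a_k,b_k)$, $k=1,\dots,r$, be arcs whose closures do not contain $\zeta_0\in\D$. Let $A$ and $B$ be unitary with eigenvalues $a_1,\dots,a_r$ and $b_1,\dots,b_r$, and assume that $C(\zeta_0)>0$. Then $D$ is invertible and
\begin{equation}\label{nu}
\nu(W(\zeta))=\#\{k\mid\zeta\in(a_k,b_k)\}\qquad(\zeta\in\D).
\end{equation}
Moreover $W\ge-\kappa I_r$ on $\D$, where $\kappa$ depends only on $\zeta_0$ and the arcs.
\end{lemma}

{\bf Proof:} $D$ is invertible because $C(\zeta_0)$ is, and \eqref{nu} holds at $\zeta_0$. The matrices $X=c(\zeta_0,A)$ and $Y=c(\zeta_0,B)$ have eigenvalues $x_k<y_k$, and $\Delta=Y-X>0$. For $\zeta\ne\zeta_0$ put $x=c(\zeta_0,\zeta)$. The addition formula for the cotangent gives $C(\zeta)=(1+x^2)[(x-Y)^{-1}-(x-X)^{-1}]$, so that
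$$
(1+x^2)W(\zeta)=(x-X)\Delta^{-1}(x-X)-(x-X).
$$
Thus we may take $\kappa=1+\|X\|$. The matrix
$\left(\begin{smallmatrix}\Delta&x-X\\x-X&x-X\end{smallmatrix}\right)$
is congruent both to $\Delta\oplus(-W(\zeta))$ and to $(Y-x)\oplus(x-X)$. Counting positive eigenvalues we get
$$
r+\nu(W(\zeta))=\#\{k\mid y_k>x\}+\#\{k\mid x_k<x\}=r+\#\{k\mid x_k<x<y_k\},
$$
which is \eqref{nu}. \hfill$\Box$

\begin{definition}
Let $(a_1,b_1),\dots,(a_r,b_r)$ be a list of gaps of $E$, with repetitions allowed, and let $\zeta_0\in E$ differ from their end points. Unitary matrices $A,B$ with eigenvalues $a_1,\dots,a_r$ and $b_1,\dots,b_r$ form an admissible pair of order $r$ for this list if $c(\zeta_0,A)<c(\zeta_0,B)$.
\end{definition}

By Lemma \ref{inertia} the weight of an admissible pair is nonnegative definite on $E$, and the choice of $\zeta_0$ is irrelevant. A pair of order one is just a gap $\gamma$, and we denote its scalar weight by $q_\gamma$. The localized block Toeplitz matrix
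$$
T^{A,B}_{m-1}=\bigl(W_{-1}\otimes\Gamma_{j-i-1}+W_0\otimes\Gamma_{j-i}+W_1\otimes\Gamma_{j-i+1}\bigr)_{i,j=0}^{m-1}
$$
depends only on $\Gamma_0,\dots,\Gamma_m$. Finally, let
$$
\rho(m)=\begin{cases}\min\{mp,\,g\}&\text{if }g\le2,\\
\min\bigl\{mp,\ \max\{g,(g-1)p\}\bigr\}&\text{if }3\le g\le\infty.\end{cases}
$$

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] $\Gamma\in\M_{2m+1}(E)$ if and only if $T_m\ge0$ and $T_{m-1}^{A,B}\ge0$ for all admissible pairs of order at most $\rho(m)$.
\item[(b)] $\Gamma\in\Int\M_{2m+1}(E)$ if and only if $T_m>0$ and for each list of at most $\rho(m)$ gaps there is a $\delta>0$ such that $T_{m-1}^{A,B}\ge\delta I$ for all admissible pairs for this list.
\end{enumerate}
In both parts the conditions are necessary for pairs of every order.
\end{theorem}

For example, if $E$ consists of two arcs, then for all $m$ and $p$ only two scalar weights and a one-parameter family of $2\times2$ weights occur. With $x_k=c(\zeta_0,a_k)$ and $y_k=c(\zeta_0,b_k)$, this family is given by $c(\zeta_0,A)=\diag(x_1,x_2)$ and $c(\zeta_0,B)=O\diag(y_1,y_2)O^T$, where $O$ is the rotation by an angle $\tau$ such that
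$$
(x_2-x_1)(y_2-y_1)\sin^2\tau<(y_1-x_1)(y_2-x_2).
$$

The proof needs two lemmas on the cone $\PP$ of hermitian $p\times p$ trigonometric polynomials $F(z)=\sum_{|k|\le m}F_kz^k$ with $F\ge0$ on $E$. Since $E$ is infinite, $\PP$ contains no line. It therefore has a compact base and is generated by its extreme rays, whose nonzero elements we call extreme.

By Rellich's theorem [see \cite{Kato}, Section II.6] we can write $F(e^{i\theta})=\sum_j\lambda_j(\theta)v_j(\theta)v_j(\theta)^*$ with eigenvalues and orthonormal eigenvectors that are real analytic on $\R$. Fix $e^{i\theta_0}\in E$. The components of the sets $\{\theta\in[\theta_0,\theta_0+2\pi]\mid\lambda_j(\theta)<0\}$, $j=1,\dots,p$, define finitely many \emph{negative arcs} of $F\in\PP$, each contained in a gap. Their number is
$$
\iota(F)=\sum_{\zeta\in\D}\bigl[\nu(F(\zeta+))-\nu(F(\zeta))\bigr],
$$
where $\nu(F(\zeta+))$ is the counterclockwise one-sided limit. In particular $\iota(F)$ depends only on the function $\nu(F(\cdot))$.

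The first lemma is a Fej\'er--Riesz theorem on $E$ without loss of degree. Its proof separates the zeros of $F$ according to the direction in which an eigenvalue crosses zero. This idea comes from the factorization theory of self-adjoint matrix polynomials [see \cite{L}, \cite{GLR}].

\begin{lemma}\label{factor}
Let $F\in\PP$ and $r=\iota(F)$, and list for each negative arc the gap $(a_k,b_k)$ containing it. Then $r\le mp$, and for every sufficiently small $\varepsilon>0$ there is an admissible pair for this list such that
\begin{equation}\label{rep}
F+\varepsilon I_p=G^*G+\Phi^*W_{A,B}\Phi\quad\text{on }\D.
\end{equation}
Here $G$ is a $p\times p$ polynomial of degree at most $m$, and $\Phi$ is an $r\times p$ polynomial of degree at most $m-1$.
\end{lemma}

{\bf Proof:} By the matrix Fej\'er--Riesz theorem [see \cite{R}], a trigonometric polynomial of degree at most $m$ which is nonnegative definite on $\D$ has the form $G^*G$ with $\deg G\le m$. This settles the case $r=0$, where the last term of \eqref{rep} is absent. Let $r\ge1$.

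Take $\varepsilon$ smaller than the moduli of the finitely many nonzero critical values of the $\lambda_j$ on $[\theta_0,\theta_0+2\pi]$, and put $F_\varepsilon=F+\varepsilon I_p$. All zeros of the functions $\lambda_j+\varepsilon$ are then simple, and each negative arc of $F$ gives exactly one negative arc $(s_k,t_k)$ of $F_\varepsilon$, with closure in $(a_k,b_k)$. The eigenvalue decreases at $s_k$ and increases at $t_k$. Hence there are vectors $\xi_k,\eta_k\in\C^p$ such that
\begin{equation}\label{poles}
F_\varepsilon(\zeta)^{-1}-\sum_{k=1}^r\bigl[c(\zeta,t_k)\eta_k\eta_k^*-c(\zeta,s_k)\xi_k\xi_k^*\bigr]
\end{equation}
is bounded on $\D$.

Let $P(z)=z^mF_\varepsilon(z)$. The polynomial $d=\det P$ satisfies $d(z)=z^{2mp}\overline{d(1/\bar z)}$ and has $2r$ zeros on $\D$. It therefore has $mp-r$ zeros in the open disc, and $r\le mp$. Let $\mathcal V$ be the space of $1\times p$ polynomials $f$ of degree at most $m-1$ for which $fP^{-1}$ is holomorphic in the open disc. By the Smith form of $P$ this imposes at most $mp-r$ linear conditions, so $\dim\mathcal V\ge r$. Define row vectors
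$$
\mathcal Xf=(f(s_k)\xi_k)_{k=1}^r,\qquad \mathcal Yf=(f(t_k)\eta_k)_{k=1}^r .
$$
For $f,h\in\mathcal V$ the rational function
$$
u(z)=f(z)F_\varepsilon(z)^{-1}h(1/\bar z)^*=z\cdot f(z)P(z)^{-1}\cdot z^{m-1}h(1/\bar z)^*
$$
is holomorphic in the open disc and vanishes at $0$. Interchanging $f$ and $h$ and reflecting in $\D$, we see that it is also holomorphic for $|z|>1$ and vanishes at $\infty$. By \eqref{poles},
$$
u(z)=\mathcal Yf\,\diag(c(z,t_k))\,(\mathcal Yh)^*-\mathcal Xf\,\diag(c(z,s_k))\,(\mathcal Xh)^*+\text{const}.
$$
Since $c(0,w)=-i$ and $c(\infty,w)=i$, the constant is zero and $\mathcal Xf(\mathcal Xh)^*=\mathcal Yf(\mathcal Yh)^*$.

If $\mathcal Xf=0$, it follows that $\mathcal Yf=0$ and $fF_\varepsilon^{-1}f^*=0$. As $F_\varepsilon>0$ on $E$, this forces $f=0$. Thus $\mathcal X$ maps $\mathcal V$ bijectively onto $\C^r$. Let the rows $f_1,\dots,f_r$ of $\Phi$ be the preimages of the unit vectors. The matrix $V$ with rows $\mathcal Yf_k$ is unitary, and on $\D$
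$$
C_0:=\Phi F_\varepsilon^{-1}\Phi^*=V\diag(c(\zeta,t_k))V^*-\diag(c(\zeta,s_k)).
$$

We now move the poles to the end points of the gaps. For $A=\diag(a_k)$ and $B=V\diag(b_k)V^*$ we have
\begin{equation}\label{diff}
C-C_0=V\diag\bigl(c(\zeta,b_k)-c(\zeta,t_k)\bigr)V^*+\diag\bigl(c(\zeta,s_k)-c(\zeta,a_k)\bigr).
\end{equation}
At a point of $E$ different from all $a_k,b_k$ this matrix is positive definite and $C_0\ge0$. So the pair is admissible. For all but finitely many $\zeta\in\D$ the two Schur complements of
$\left(\begin{smallmatrix}F_\varepsilon&\Phi^*\\ \Phi&C\end{smallmatrix}\right)$ give
$$
\nu(C)+\nu(F_\varepsilon-\Phi^*W\Phi)=\nu(F_\varepsilon)+\nu(C-C_0).
$$
Here $\nu(F_\varepsilon)$ is the number of arcs $(s_k,t_k)$ containing $\zeta$. By \eqref{diff}, $\nu(C-C_0)$ is at most the number of arcs $(a_k,s_k)$ and $(t_k,b_k)$ containing $\zeta$. The right hand side is therefore at most $\#\{k\mid\zeta\in(a_k,b_k)\}$, which equals $\nu(C)$ by Lemma \ref{inertia}. Hence $F_\varepsilon-\Phi^*W\Phi\ge0$ on $\D$, and the Fej\'er--Riesz theorem provides $G$. \hfill$\Box$

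\begin{lemma}\label{extreme}
Every extreme $F\in\PP$ is a limit of polynomials $G^*G+\Phi^*W_{A,B}\Phi$ with $\deg G\le m$ and $\deg\Phi\le m-1$. The pairs can be taken for one fixed list of gaps, and as orthogonal sums of admissible pairs of order at most $\rho(m)$.
\end{lemma}

{\bf Proof:} For $g=0$ and $g=\infty$ this is contained in Lemma \ref{factor}.

Let $g\in\{1,2\}$ and take a pair from Lemma \ref{factor}. Each of $A,B$ has at most $g$ distinct eigenvalues. Two orthogonal projections decompose into blocks of size at most two [see \cite{H}], so the pair is an orthogonal sum of irreducible blocks of size at most $\min\{mp,g\}$. For a block $(a,b)$ of size one, the weight is negative on the arc $(a,b)$ and nonnegative on $E$, so this arc is a gap. In a block of size two neither matrix is scalar, so each of the two gaps contributes both its end points. Thus all blocks are admissible.

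Let $3\le g<\infty$. If $\iota(F)\le(g-1)p$, Lemma \ref{factor} applies directly. Assume that $\iota(F)>(g-1)p$ and let $q$ be the product of all $q_\gamma$. We show below that
\begin{equation}\label{rankone}
F=q\,hh^*\quad\text{for a $p\times1$ polynomial $h\neq0$ of degree at most }m-g.
\end{equation}
Then $g\le m$, and hence $g\le\rho(m)$. Lemma \ref{factor}, applied to the scalar polynomial $q$ of degree $g$, represents $q+\varepsilon$ with a pair of order $\iota(q)=g$. Multiplying $G$ and $\Phi$ on the right by the polynomial $z^{m-g}h(1/\bar z)^*$ we obtain a representation of $(q+\varepsilon)hh^*$, and the lemma follows.

\medskip

{\it Proof of \eqref{rankone}.} Let $k$ be the rank of $F$ over $\C(z)$. By \cite{F} its column space has a minimal basis. This is a $p\times k$ polynomial $N$ of rank $k$ at every $z\in\C$, with column degrees $d_i$, such that $\deg(Nu)=\max_i(d_i+\deg u_i)$ for polynomial vectors $u$. It has a polynomial left inverse $N^+$. On $\D$ we have
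$$
F=N\tilde FN^*,\qquad \tilde F=N^+F(N^+)^*,\qquad \nu(\tilde F)=\nu(F).
$$
The $i$th row of $N^+F$, and hence that of $\tilde F$, contains no power of $z$ above $m-d_i$. So $\det\tilde F$ is a nonzero real trigonometric polynomial of degree at most $n=\sum_i(m-d_i)$.

Let $\lambda_j,v_j$ now denote the analytic eigenvalues and eigenvectors of $\tilde F$. Consider a zero of some $\lambda_j$ in $[\theta_0,\theta_0+2\pi)$. Let $o$ be its order, and let $\sigma\in\{0,1,2\}$ be the number of sides on which $\lambda_j$ is negative. Then $o-\sigma$ is even and nonnegative. We require that $v_j(\theta)^*u(e^{i\theta})$ vanish there to order at least $(o-\sigma)/2$. Summing over all zeros, we have $\sum o\le2n$ and $\sum\sigma=2\iota(F)$. These are thus at most $n-\iota(F)$ linear conditions on $u$. The polynomial vectors with $\deg u_i\le m-g-d_i$ form a space of dimension at least $n-(g-1)k>n-\iota(F)$. So one of them, $u\ne0$, satisfies all conditions.

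If such a zero corresponds to a point of $E$, this point is an end point of at least $\sigma$ gaps, and $q$ vanishes there to order at least $\sigma$. Consequently $q\,u^*\tilde F^{-1}u=\sum_jq|v_j^*u|^2/\lambda_j$ is bounded, say by $\kappa>0$, on the part of $E$ where $\tilde F$ is invertible. There we have $quu^*\le\kappa\tilde F$. The inequality extends to the other points of $E$ by continuity or, at isolated points, because $q$ vanishes. With $h=Nu$, both $qhh^*$ and $\kappa F-qhh^*$ belong to $\PP$. Since $F$ is extreme, \eqref{rankone} follows after rescaling $h$. \hfill$\Box$

\bigskip

{\bf Proof of Theorem \ref{main}:} Put $\ell(F)=\sum_k\tr(F_k\Gamma_k)$. The moment space is a convex cone, it is closed by weak compactness, and its dual cone is $\PP$. Hence $\Gamma$ belongs to it if and only if $\ell\ge0$ on $\PP$, and to its interior if and only if $\ell>0$ on $\PP\setminus\{0\}$.

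Represent $\Gamma$ by a hermitian, not necessarily nonnegative, measure $\mu$ on $\D$. Let $f$ be the polynomial with values in $\C^r\otimes\C^p$ obtained by stacking the columns of $z^{m-1}\Phi(1/\bar z)^*$. Then
\begin{equation}\label{form}
\ell(\Phi^*W\Phi)=\int f^*(W^T\otimes d\mu)f .
\end{equation}
This is the quadratic form of $T_{m-1}^{A^T,B^T}$ at the coefficient vector of $f$, and $(A^T,B^T)$ is admissible for the same list as $(A,B)$. In the same way, $\ell(G^*G)$ is a sum of values of the quadratic form of $T_m$, one for each row of $G$. As $G^*G$ and $\Phi^*W\Phi$ belong to $\PP$, the conditions in (a) are necessary. They are sufficient by Lemma \ref{extreme}.

Let $\Gamma$ be an interior point. Then $\ell(F)\ge\delta_0\max_{\D}\|F\|$ on $\PP$ for some $\delta_0>0$, and so $T_m>0$. Given a list of gaps, fix $m$ points of $E$ different from its end points. At these points $\|C\|$ has a bound depending only on the list, so that $W\ge\delta_1I_r$ with a uniform $\delta_1>0$. Since $\Phi$ is determined by its values at these points, \eqref{form} gives $T_{m-1}^{A,B}\ge\delta I$.

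Conversely, assume the conditions in (b). By (a) we have $\ell\ge0$ on $\PP$, and it remains to exclude $\ell(F)=0$ for an extreme $F$. In that case $\ell(\Phi^*W\Phi)\to0$ along the sequence of Lemma \ref{extreme}, and therefore $\Phi\to0$. The uniform bound $W\ge-\kappa I_r$ of Lemma \ref{inertia} now shows that $F\ge0$ on all of $\D$. Then $F=G^*G$ with $G\neq0$, and $T_m>0$ gives $\ell(F)>0$, a contradiction. \hfill$\Box$

\bigskip

The bound on the order is attained for all $m$, $p$ and $g$.

\begin{theorem}\label{sharp}
If $E\ne\D$ has no isolated points, then Theorem \ref{main}(a) becomes false when $\rho(m)$ is replaced by $\rho(m)-1$.
\end{theorem}

{\bf Proof:} Otherwise $\PP$ is the closed convex cone generated by the set $\mathcal G$ of all $G^*G$ and all $\Phi^*W\Phi$ with pairs of order less than $\rho(m)$. Since $\PP$ has a compact base, every extreme $F$ then lies in the closure of $\mathcal G$. Put
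$$
\omega(F)=\sum_{\text{gaps }\gamma}\ \max_{\zeta\in\gamma}\nu(F(\zeta)).
$$
By \eqref{nu} we have $\omega<\rho(m)$ on $\mathcal G$, and by lower semicontinuity on its closure. It is therefore enough to find an extreme $F$ with $\omega(F)\ge\rho(m)$.

We may do so for a smaller size or degree. Indeed, bordering $F$ with zeros preserves $\omega$ and extremality. So does multiplication by $|\zeta-\zeta_0|^2$ with $\zeta_0\in E$, when the degree is raised by one. The reason is that $\zeta_0$ is not isolated, so every $F_1$ with $0\le F_1\le|\zeta-\zeta_0|^2F$ on $E$ is divisible by $|\zeta-\zeta_0|^2$.

Different gaps have disjoint closures. A product of $n=\min\{m,g\}$ different $q_\gamma$ thus has $2n$ distinct zeros in $E$. It is extreme in degree $n$ and has $\omega=n$. This leaves the cases
\begin{itemize}
\item[(i)] $m=1$, $p\ge2$, $g\ge2$, where $\rho(m)=s$ with $s=2$ for $g=2$ and $s=p$ for $g\ge3$;
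\item[(ii)] $m\ge2$, $p\ge2$, $g\ge3$, where $\rho(m)=np$ with $n=\min\{m,g-1\}\ge2$. Here we put $s=p$.
\end{itemize}

We first construct an admissible pair of order $s$ which commutes only with scalars. Take a list in which different gaps occur $1$, $\lfloor s/2\rfloor$ and $s-1-\lfloor s/2\rfloor$ times (two gaps suffice for $s=2$). Let $A=\diag(a_k)$ and $B=V\diag(b_k)V^*$. The unitary matrices $V$ for which the commutant is not trivial form a real analytic set. This set is proper. To see this, choose $V$ and an orthonormal basis $e_1,\dots,e_s$ such that, with $e_{s+1}=0$ and $1\le j\le s/2$, the matrix $A$ has the eigenspaces $\C e_1$ and $\operatorname{span}\{e_{2j}+e_{2j+1}\}$, and $B$ has the eigenspace $\operatorname{span}\{e_{2j-1}+e_{2j}\}$. A matrix commuting with the three eigenprojections acts by the same scalar successively on $e_1,e_2,\dots,e_s$. Since the unitary group is connected, the commutant is trivial for some $V$ arbitrarily close to $I_s$, and then the pair is admissible.

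For an end point $e$ of a gap, let $\Pi_e$ be the corresponding eigenprojection of $A$ or $B$, or zero if $e$ is not an eigenvalue. By \eqref{W} its range is $\ker W(e)$. The residue of $C$ at $e$ is a nonzero multiple of $\Pi_e$, and $C$ vanishes at $0$ and $\infty$.

In case (i) take $F=W$, so that $\omega(F)=s$. If $\deg F_1\le1$ and $0\le F_1\le W$ on $E$, then $F_1(e)\Pi_e=0$. Hence $F_1C$ has no poles on the Riemann sphere and equals a constant $Z$. From $F_1=ZW=WZ^*$ we see that $Z^*$ preserves each $\ker W(e)$. It thus commutes with $A$ and $B$ and is scalar, so $F$ is extreme.

In case (ii) let $q$ be the product of the $q_\gamma$ over $n+1$ different gaps, including those of the list, and take $F=qC$. This is a trigonometric polynomial of degree at most $n$, and $F\ge0$ on $E$. On each of the $n+1$ gaps we have $\nu(F)=p-\nu(W)$, so $\omega(F)=(n+1)p-p=np$. Let $\deg F_1\le n$ and $0\le F_1\le F$ on $E$. At each of the $2n+2$ zeros $e$ of $q$, the matrix $F(e)$ is a nonzero multiple of $\Pi_e$. Hence $F_1(e)=\Pi_eF_1(e)\Pi_e$ and $F_1(e)W(e)=0$. As $\deg(F_1W)\le n+1$, we get $F_1W=qZ$ with a constant $Z$, that is $F_1=ZF$. Now $Z$ preserves the range of each $\Pi_e$ and is scalar, so $F$ is extreme. \hfill$\Box$

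\bigskip

One would like to have a finite criterion, as in the scalar case with finitely many gaps. On the real line, \cite{JZ} determined the sets for which the natural scalar weights suffice in all degrees. The next result shows that on the remaining sets no finite criterion exists, for any fixed $m$ and whatever weights are used. For a related statement on polyhedral cones, which concerns all matrix sizes simultaneously, see \cite{FNT}.

\begin{theorem}\label{finite}
Let $p\ge2$ and $m\ge1$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $\M_{2m+1}(E)$ is defined by finitely many linear matrix inequalities in $\Gamma$.
\item[(b)] $\M_{2m+1}(E)=\{\Gamma\mid f_1(\Gamma)\ge0,\dots,f_J(\Gamma)\ge0\}$ for some real polynomials $f_j$.
\item[(c)] $E$ is the circle, an arc, or the union of an arc and a point.
\end{enumerate}
\end{theorem}

{\bf Proof:} Principal minors show that (a) implies (b).

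Assume (c). For $g\le1$, statement (a) is Theorem \ref{main}. Let $E$ be an arc together with a point $e$, with gaps $\gamma$ and $\gamma'$. For an admissible pair of order $r$, the spaces $\ker(e-A)$ and $\ker(e-B)$ have total dimension $r$. They intersect trivially because $D$ is invertible. Hence $W(e)=0$ by \eqref{W}, and $W=q_\gamma X+q_{\gamma'}X'$ with constant matrices $X,X'$. Evaluation at the ends of the arc gives $X,X'\ge0$. So the conditions for the two scalar weights imply all others, and (a) holds.

Now assume that (b) holds and (c) fails. The set $E$ consists of those $\zeta\in\D$ for which $(I_p,\zeta I_p,\dots,\zeta^mI_p)\in\M_{2m+1}(E)$. It is thus semialgebraic, and one of its components is an arc. As (c) fails, the two gaps adjoining this arc have disjoint closures. For an automorphism $\chi$ of the disc, $F\mapsto|\chi'|^{-m}F\circ\chi$ is a linear bijection of the trigonometric polynomials of degree at most $m$. So $E$ and $\chi(E)$ have linearly isomorphic moment spaces. Writing $\zeta=x+iy$, we may therefore assume that the two gaps are $\{x>x_0\}$ and $\{x<-x_0\}$, with end points $\pm x_0\pm iy_0$ and $x_0,y_0>0$.

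Choose distinct interior points $\zeta_1,\dots,\zeta_{m-1}$ of the arc and put $h(\zeta)=\prod_j|\zeta-\zeta_j|^2$. For $(u,t)\in\R^2$ let $\Gamma(u,t)$ be the moment vector of the hermitian measure with mass $NI_p$ at each $\zeta_j$ and with the masses
$$
\frac1h\left[\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix}\oplus I_{p-2}\right],\qquad
\frac1h\left[\begin{pmatrix}1&\pm t\\ \pm t&u\end{pmatrix}\oplus I_{p-2}\right]
$$
at $x_0\pm iy_0$ and $-x_0\pm iy_0$, respectively. The constant $N>0$ is fixed below. The set $\Sigma=\{(u,t)\mid\Gamma(u,t)\in\M_{2m+1}(E)\}$ contains $\{u\ge t^2\}$.

On $E$ we have $\tau=(x_0-x)/(2x_0)\in[0,1]$, and the matrix
$$
F_t=\begin{pmatrix}1-\tau+t\tau&-y/y_0\\-y/y_0&1-\tau+\tau/t\end{pmatrix}
$$
has determinant $(t+t^{-1}-2-4x_0^2/y_0^2)\,\tau(1-\tau)$. Hence $hF_t\oplus0\in\PP$ for small $t>0$. Its pairing with $\Gamma(u,t)$ equals $2(u-t^2)/t$. For these $t$ we therefore have $(u,t)\in\Sigma$ if and only if $u\ge t^2$.

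Next let $\ell$ be the functional of $\Gamma(1,-1)$. If $F\in\PP\setminus\{0\}$ vanishes at all $\zeta_j$, these zeros are at least double. Then $F=hF_1$, where $F_1\ne0$ is affine in $(x,y)$ and nonnegative definite at the four end points. The off-diagonal contributions to $\ell(F)$ cancel, so $\ell(F)$ is the sum of the traces of $F_1$ at these four points, which is positive. For all other $F\in\PP\setminus\{0\}$ we have $\sum_j\tr F(\zeta_j)>0$. By compactness of a base of $\PP$, we can fix $N$ so large that $\ell>0$ on $\PP\setminus\{0\}$. Then $(1,-1)$ is an interior point of $\Sigma$.

We conclude with a standard sign argument. By (b), $\Sigma$ is defined by finitely many inequalities $(u-t^2)^{k_j}\tilde f_j(u,t)\ge0$, where each $\tilde f_j$ has only finitely many zeros on the parabola $u=t^2$. Since one leaves $\Sigma$ by crossing the parabola at any small $t>0$, some $k_j$ is odd. The corresponding polynomial takes negative values arbitrarily close to $(1,-1)$, which is a contradiction. \hfill$\Box$

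\section{Orthogonal matrix polynomials and the range of the Verblunsky coefficients}

Let $m\ge0$ and $(\Gamma_0,\dots,\Gamma_m)\in\Int\M_{2m+1}(E)$, which for $m=0$ means $\Gamma_0>0$. With the block rows $\Gamma_+=(\Gamma_1,\dots,\Gamma_m)$ and $\Gamma_-=(\Gamma_{-m},\dots,\Gamma_{-1})$ put
$$
L_m=\Gamma_0-\Gamma_+T_{m-1}^{-1}\Gamma_+^*,\quad R_m=\Gamma_0-\Gamma_-T_{m-1}^{-1}\Gamma_-^*,\quad M_m=\Gamma_+T_{m-1}^{-1}\Gamma_-^*,
$$
where $L_0=R_0=\Gamma_0$ and $M_0=0$. Following \cite{DW}, the canonical moment $H=H_{m+1}$ is defined by
\begin{equation}\label{can}
\Gamma_{m+1}=M_m+L_m^{1/2}HR_m^{1/2}.
\end{equation}
By their Theorem 3.3 it is the $(m+1)$th Verblunsky coefficient.

Write $\langle P,Q\rangle=\sum_{i,j}P_i^*\Gamma_{j-i}Q_j$ for $P=\sum P_iz^i$ and $Q=\sum Q_jz^j$. Let $\phi$ and $\psi$ be the polynomials whose coefficients are the last block column of $T_m^{-1}$ times $R_m^{1/2}$, and the first block column of $T_m^{-1}$ times $L_m^{1/2}$. Then $\phi$ is the right orthonormal polynomial of degree $m$, with leading coefficient $R_m^{-1/2}$. The polynomial $\psi$ is the reversed left orthonormal polynomial, with $\psi(0)=L_m^{-1/2}$. Both $z\phi$ and $\psi$ are orthogonal to $z,\dots,z^m$, and by \eqref{can}
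\begin{equation}\label{gram}
\langle z\phi,z\phi\rangle=\langle\psi,\psi\rangle=I_p,\qquad\langle\psi,z\phi\rangle=L_m^{-1/2}\langle I_p,z\phi\rangle=H.
\end{equation}
On $\D$ the matrix $\psi$ is invertible and
$$
\beta(z)=z\,\psi(z)^{-1}\phi(z)
$$
is unitary [see \cite{DGK}, \cite{DPS}]. For a unitary matrix $A=\sum_aa\Pi_a$ with eigenprojections $\Pi_a$ we put $\hat A=\sum_a\Pi_a\otimes\beta(a)$. Below, matrices of size $r$ act on the first factor of $\C^r\otimes\C^p$, and matrices of size $p$ on the second.

\begin{theorem}\label{range}
Let $(\Gamma_0,\dots,\Gamma_m)\in\Int\M_{2m+1}(E)$. Then $\hat B-\hat A$ is invertible for every admissible pair, and
$$
\Lambda_{A,B}(H)=i(I-H^*\hat A)(\hat B-\hat A)^{-1}(\hat B-H)+iA(B-A)^{-1}\otimes(I_p-H^*H)
$$
is hermitian. A matrix $H$ is the $(m+1)$th Verblunsky coefficient of a matrix measure on $E$ with the moments $\Gamma_0,\dots,\Gamma_m$ if and only if
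$$
H^*H\le I_p\quad\text{and}\quad\Lambda_{A,B}(H)\ge0
$$
for all admissible pairs of order at most $\rho(m+1)$.
\end{theorem}

{\bf Proof:} Define $\Gamma_{m+1}$ by \eqref{can}. By \eqref{gram}, $T_{m+1}$ is congruent to $T_{m-1}\oplus\left(\begin{smallmatrix}I_p&H\\H^*&I_p\end{smallmatrix}\right)$. So $T_{m+1}\ge0$ if and only if $H^*H\le I_p$. By Theorem \ref{main}(b) we have $T_{m-1}^{A,B}>0$ (for $m=0$ this matrix is void). In view of Theorem \ref{main}(a), it suffices to show that its Schur complement $S$ in $T_m^{A,B}$ satisfies
\begin{equation}\label{schur}
2S=R_m^{1/2}\Lambda_{A,B}(H)R_m^{1/2}.
\end{equation}
The argument is modelled on Christoffel's formula for a measure multiplied by a polynomial.

First suppose that $\hat AX=\hat BX=Y$ for a vector $X$, and put $h=z\phi X-\psi Y$. Then $\Pi h(e)=0$ whenever $\Pi$ is an eigenprojection of $A$ or $B$ with eigenvalue $e$. Hence $f=z^{-1}Ch$ is a polynomial of degree at most $m-1$. Since $Wf=h/z$ is orthogonal to $1,\dots,z^{m-1}$ and $T_{m-1}^{A,B}>0$, we get $f=0$, and so $X=0$. Thus $\hat B-\hat A$ is invertible.

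Given $\xi\in\C^r\otimes\C^p$, let $f=\xi z^m+\dots$ be the polynomial for which $Wf$ is orthogonal to $1,\dots,z^{m-1}$. Then $S\xi=\langle z^mI,Wf\rangle$. The polynomial $h=2zWf$ has degree at most $m+2$ and is orthogonal to $z,\dots,z^m$. By \eqref{gram}, $\Theta=z\phi-\psi H$ is orthogonal to $1,\dots,z^m$. Matching the coefficients of $z^{m+2}$, $z^{m+1}$ and $1$, we find vectors $u,X,Y$ with
\begin{equation}\label{expand}
h=z\Theta u+z\phi X-\psi Y,
\end{equation}
because the difference of the two sides lies in the span of $z,\dots,z^m$ and is orthogonal to it. With $\eta=R_m^{1/2}\xi$, the leading coefficients give $Du=-i\eta$. Pairing \eqref{expand} with $z\phi$ gives
$$
2R_m^{-1/2}S\xi=\langle z\phi,h\rangle=X-H^*Y.
$$

By \eqref{W} we again have $\Pi h(e)=0$ for all eigenprojections of $A$ and $B$. We multiply by $\psi(e)^{-1}$ and sum over the eigenvalues of $A$, and then over those of $B$. This yields
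$$
Y=\hat AX+(\hat A-H)Au=\hat BX+(\hat B-H)Bu .
$$
For $Z=X+Au$ these equations read
$$
Y=\hat AZ-HAu,\qquad(\hat B-\hat A)Z=-(\hat B-H)Du=i(\hat B-H)\eta .
$$
Therefore
$$
X-H^*Y=(I-H^*\hat A)Z-(I-H^*H)Au=\Lambda_{A,B}(H)\eta,
$$
which proves \eqref{schur}. \hfill$\Box$

\bigskip

If $g$ is finite, the size of the matrices $\Lambda_{A,B}$ is bounded independently of $m$. The earlier moments then enter only through the values of $\beta$ at the at most $2g$ end points of the gaps. For $p=1$ and a single arc, the support has been related to the Verblunsky coefficients by other means in \cite{MRV}.

\section{The Szeg\H{o} mapping for compact sets}

Let $K\subset[-1,1]$ be infinite and compact, and let $E=\{\zeta\in\D\mid\operatorname{Re}\zeta\in K\}$. The Szeg\H{o} mapping sends a matrix measure on $E$ which is invariant under $\zeta\mapsto\bar\zeta$ to its image $\mu_I$ under $\zeta\mapsto\operatorname{Re}\zeta$. It is a bijection onto the matrix measures on $K$. Let $\M^{(I)}_{m+1}(K)$ be the set of their moment vectors $(S_0,\dots,S_m)$, where $S_k=\int x^kd\mu_I(x)$. Expanding the Chebyshev polynomials gives a triangular linear bijection
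\begin{equation}\label{cheb}
\Gamma_0=S_0,\qquad\Gamma_k=2^{k-1}S_k+\dots\quad(k\ge1)
\end{equation}
between vectors of hermitian matrices.

For an interior point $(S_0,\dots,S_m)$, let $S_{m+1}^+$ and $S_{m+1}^-$ be the largest and the smallest next moment of a matrix measure on the whole interval $[-1,1]$. The canonical moment of \cite{DS}, in the hermitian form of \cite{DW}, is
$$
U_{m+1}=(S_{m+1}^+-S_{m+1}^-)^{-1/2}(S_{m+1}-S_{m+1}^-)(S_{m+1}^+-S_{m+1}^-)^{-1/2}.
$$

\begin{theorem}\label{line}
\begin{enumerate}
\item[(a)] For $m\ge1$, a hermitian vector $(S_0,\dots,S_m)$ belongs to $\M_{m+1}^{(I)}(K)$, or to its interior, if and only if the vector \eqref{cheb} satisfies the conditions of Theorem \ref{main}(a), or (b), respectively.
\item[(b)] Let $m\ge0$ and let $(S_0,\dots,S_m)$ be an interior point. A hermitian matrix $U$ is the $(m+1)$th canonical moment of a matrix measure on $K$ with these moments if and only if
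$$
0\le U\le I_p\quad\text{and}\quad\Lambda_{A,B}(2U-I_p)\ge0
$$
for all admissible pairs of order at most $\rho(m+1)$. The corresponding symmetric measure on $E$ has the Verblunsky coefficient $H_{m+1}=2U-I_p$.
\end{enumerate}
\end{theorem}

{\bf Proof:} Reflecting a measure replaces each $\Gamma_k$ by $\Gamma_k^*$. A measure with hermitian moments can therefore be symmetrized, and \eqref{cheb} identifies $\M_{m+1}^{(I)}(K)$ with the hermitian section of $\M_{2m+1}(E)$. This section meets the interior, because the average of an interior point and its reflection is interior. By convexity the interiors correspond as well, and (a) follows.

The relation between $H_{m+1}$ and $U_{m+1}$ is due to \cite{DW}, and we check it for complex entries. If all $\Gamma_k$ are hermitian, then reversing the order of the blocks commutes with $T_{m-1}$ and maps $\Gamma_+$ to $\Gamma_-$. Hence $L_m=R_m$ and $M_m=M_m^*$. By \eqref{can} and \eqref{cheb},
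$$
S_{m+1}=2^{-m}L_m^{1/2}HL_m^{1/2}+S',
$$
where $S'$ is hermitian and determined by $S_0,\dots,S_m$. For measures on $[-1,1]$ the matrix $H$ ranges over all hermitian contractions. So $S_{m+1}^\pm$ correspond to $H=\pm I_p$, and $U_{m+1}=(H+I_p)/2$. Theorem \ref{range} and symmetrization now give (b). \hfill$\Box$

\bigskip

Inserting these values into the Geronimus relations [\cite{DW}, Theorem 4.4] determines step by step which recurrence coefficients can occur for a measure on $K$. For $p=1$ the range in (b) is always an interval. Our last result shows that for $p\ge2$ the definition of a canonical moment as a position between two extremal moments cannot be carried over from intervals to other sets.

\begin{theorem}
Let $p\ge2$. The range of $S_{m+1}$ has the form $\{S\mid S^-\le S\le S^+\}$ for all $m$ and all $(S_0,\dots,S_m)\in\Int\M^{(I)}_{m+1}(K)$ if and only if $K$ is an interval.
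\end{theorem}

{\bf Proof:} For an interval this follows from Theorem \ref{line} by an affine change of variable. Conversely, suppose that the range of $S_2$ always has a least element. On the convex hull $J$ of $K$, let $f$ be the convex function which equals $x^2$ on $K$ and is affine on the closure of each component of $J\setminus K$.

Let $X$ be hermitian with spectrum in the interior of $J$. Then $(I_p,X)$ is an interior point, and $f(X)$ is a possible value of $S_2$. In an eigenbasis of $X$, Jensen's inequality shows that the diagonal entries of every possible $S_2$ are at least those of $f(X)$. The least element must therefore be $f(X)$. Since the moment space is convex,
$$
f\bigl(\tfrac12(X+Y)\bigr)\le\tfrac12\bigl(f(X)+f(Y)\bigr)
$$
for all such $X,Y$.

If $K\ne J$, some component of $J\setminus K$ has an end point $b$ in the interior of $J$, and $f$ has a corner at $b$. Replacing $X,Y$ by $b+tX$, $b+tY$ and letting $t\downarrow0$, we obtain $|X+Y|\le|X|+|Y|$ for all hermitian $X,Y$. This is false if $X$ and $-Y$ are the projections onto two lines at an angle $\tau\in(0,\pi/2)$. Indeed, on the plane they span we have $|X+Y|=(\sin\tau)I_2$, whereas $|X|+|Y|$ has the eigenvalue $1-\cos\tau<\sin\tau$. \hfill$\Box$

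\begin{thebibliography}{99}

\bibitem[Damanik et~al.(2008)]{DPS} Damanik, D., Pushnitski, A. and Simon, B. (2008). The analytic theory of matrix orthogonal polynomials. {\it Surv. Approx. Theory}, 4:1--85.

\bibitem[Delsarte et~al.(1978)]{DGK} Delsarte, P., Genin, Y. and Kamp, Y. (1978). Orthogonal polynomial matrices on the unit circle. {\it IEEE Trans. Circuits Syst.}, 25:149--160.

\bibitem[Derkach and Malamud(1991)]{DM} Derkach, V.~A. and Malamud, M.~M. (1991). Generalized resolvents and the boundary value problems for Hermitian operators with gaps. {\it J. Funct. Anal.}, 95:1--95.

\bibitem[Dette and Studden(2002)]{DS} Dette, H. and Studden, W.~J. (2002). Matrix measures, moment spaces and Favard's theorem for the interval $[0,1]$ and $[0,\infty)$. {\it Linear Algebra Appl.}, 345:169--193.

\bibitem[Dette and Wagener(2009)]{DW} Dette, H. and Wagener, J. (2009). Matrix measures on the unit circle, moment spaces, orthogonal polynomials and the Geronimus relations. arXiv:0904.4089.

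\bibitem[Forney(1975)]{F} Forney, G.~D. (1975). Minimal bases of rational vector spaces, with applications to multivariable linear systems. {\it SIAM J. Control}, 13:493--520.

\bibitem[Fritz et~al.(2017)]{FNT} Fritz, T., Netzer, T. and Thom, A. (2017). Spectrahedral containment and operator systems with finite-dimensional realization. {\it SIAM J. Appl. Algebra Geom.}, 1:556--574.

\bibitem[Fritzsche and Kirstein(1987)]{FK} Fritzsche, B. and Kirstein, B. (1987). An extension problem for non-negative Hermitian block Toeplitz matrices. {\it Math. Nachr.}, 130:121--135.

\bibitem[Gohberg et~al.(1982)]{GLR} Gohberg, I., Lancaster, P. and Rodman, L. (1982). {\it Matrix Polynomials}. Academic Press.

\bibitem[Halmos(1969)]{H} Halmos, P.~R. (1969). Two subspaces. {\it Trans. Amer. Math. Soc.}, 144:381--389.

\bibitem[Jindal and Zalar(2026)]{JZ} Jindal, A. and Zalar, A. (2026). Operator Fej\'er--Riesz theorems with gaps and degree bounds. arXiv:2611.02967.

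\bibitem[Kato(1976)]{Kato} Kato, T. (1976). {\it Perturbation Theory for Linear Operators}, 2nd edition. Springer.

\bibitem[Krein and Nudelman(1977)]{KN} Krein, M.~G. and Nudelman, A.~A. (1977). {\it The Markov Moment Problem and Extremal Problems}. American Mathematical Society.

\bibitem[Kuhlmann et~al.(2005)]{KMS} Kuhlmann, S., Marshall, M. and Schwartz, N. (2005). Positivity, sums of squares and the multi-dimensional moment problem II. {\it Adv. Geom.}, 5:583--606.

\bibitem[Langer(1976)]{L} Langer, H. (1976). Factorization of operator pencils. {\it Acta Sci. Math. (Szeged)}, 38:83--96.

\bibitem[Mart\'inez-Finkelshtein et~al.(2015)]{MRV} Mart\'inez-Finkelshtein, A., Sri Ranga, A. and Veronese, D.~O. (2015). Extreme zeros in a sequence of para-orthogonal polynomials and bounds for the support of the measure. arXiv:1505.07788.

\bibitem[Rosenblum(1968)]{R} Rosenblum, M. (1968). Vectorial Toeplitz operators and the Fej\'er--Riesz theorem. {\it J. Math. Anal. Appl.}, 23:139--147.

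\bibitem[Sun and Zalar(2025)]{SZ} Sun, S. and Zalar, A. (2025). Matrix Fej\'er--Riesz type theorem for a union of an interval and a point. arXiv:2507.01357.

\bibitem[Yang and Xie(2016)]{YX} Yang, Z. and Xie, L. (2016). Frequency-selective Vandermonde decomposition of Toeplitz matrices with applications. arXiv:1605.02431.

\bibitem[Zagorodnyuk(2014)]{Zag} Zagorodnyuk, S.~M. (2014). The truncated matrix trigonometric moment problem with an open gap. arXiv:1403.5592.

\bibitem[Zalar(2015)]{Z} Zalar, A. (2015). Matrix Fej\'er--Riesz theorem with gaps. arXiv:1503.06034.

\end{thebibliography}

\end{document}
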